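\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\medbreak}
\newcommand{\step}[2]{\medskip\noindent(#1) \emph{#2}\par\smallskip\noindent}
\newcommand{\sm}{\setminus}

\title{An elementary Turing-kernel for weighted independent set in
  bull-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Thomass\'e, Trotignon and Vu\v skovi\'c proved that deciding whether
  a bull-free graph has a stable set of weight at least $k$ is
  fixed-parameter tractable and has a Turing-kernel with $O(k^5)$
  vertices.  Perret du Cray and Sau lowered this to $O(k^2)$.  Both
  proofs depend on Chudnovsky's structure theorem for bull-free
  trigraphs.  We give a short proof from first principles, with the
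  bound $O(k^2)$.  The algorithm shrinks homogeneous sets, guesses one
  vertex of the solution, and shrinks homogeneous sets again.  A
  lexicographic breadth-first search shows that each graph left to be
  solved splits into a triangle-free graph and a comparability graph,
  and has chromatic number linear in its stability number.  So either
  it is small or the answer is yes.
\end{abstract}

\section{Introduction}

Graphs are finite and have no loops or multiple edges.  The
\emph{bull} is obtained from a triangle by attaching a pendant vertex
to two of its three vertices, and a graph is \emph{bull-free} when
none of its induced subgraphs is a bull.  A \emph{stable} (or
\emph{independent}) set is a set of pairwise nonadjacent vertices.  We
write $\alpha(G)$ for the largest size of a stable set of $G$,
$\alpha_w(G)$ for the largest weight of one under a weight function
$w$, and $\chi(G)$ for the chromatic number.  We study the following
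problem.

\vspace{2ex}

\noindent
{\sc parameterized weighted independent set}\\
{\em Instance:} A graph $G$ on $n$ vertices, weights
$w:V(G)\to\mathbb{N}$, and an integer $k\geq 1$.\\
{\em Parameter:} $k$\\
{\em Problem:} Report that $\alpha_w(G)\geq k$ if this is so, and
otherwise return a stable set of maximum weight.

\vspace{2ex}

Thomass\'e, Trotignon and Vu\v skovi\'c~\cite{ttv} solved this problem
for bull-free graphs in time $2^{O(k^5)}n^9$, extending a result of
Dabrowski, Lozin, M\"uller and Rautenbach~\cite{dlmr}.  They also
showed that it has a \emph{Turing-kernel} with $O(k^5)$ vertices: it
can be solved in polynomial time with an oracle that decides bull-free
instances of that size.  Perret du Cray and Sau~\cite{ps} refined the
same method to get $2^{O(k^2)}n^7$ and $O(k^2)$.  Both papers start
from the structure theorem of Chudnovsky~\cite{chud}, whose proof
occupies a series of four papers.  On top of it, they need trigraphs,
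homogeneous pairs, extreme decompositions and an analysis of the basic
classes.  The proof below needs none of these, and quotes no theorem.

\vspace{2ex}

In Section~\ref{sec:dec}, we recall how to shrink homogeneous sets,
and we apply this to the non-neighborhood of a vertex in a prime
bull-free graph.  We observe that every graph produced can be extended
by a vertex that has a neighbor and lies in no triangle.  Passing to
prime graphs and then to non-neighborhoods is a standard technique,
used for subclasses of bull-free graphs by Brandst\"adt and
Mosca~\cite{bm} and by Maffray and Pastor~\cite{mp}.  The argument
that ends Lemma~\ref{l:root} is also known.  It appears in Hajebi's
short proof~\cite{hajebi} of a strengthening of the coloring theorem
of~\cite{ttv}, a proof that replaces the structure theorem by a result
of Chudnovsky and Safra~\cite{cs}.

\vspace{2ex}

In Section~\ref{sec:chi}, which contains the new ingredient, we prove
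that the extended graphs satisfy $\chi\leq 6\alpha+2$.  We order the
vertices by the lexicographic breadth-first search of Rose, Tarjan and
Lueker~\cite{rtl}, pick a triangle-free set greedily, and show that
the order orients the remaining graph transitively.  This partition
resembles Chudnovsky's basic class ${\cal T}_1$, in which the second
part is a disjoint union of cliques.  The same search was used to
prove structural results in~\cite{actv}.  For bull-free perfect
graphs, transitive orientations and lexicographic orders appear in
work of de Figueiredo, Maffray and Porto~\cite{fmp} and of
Hayward~\cite{hayward}.

\vspace{2ex}

In Sections~\ref{sec:alpha} and~\ref{sec:kernel}, we deduce an
algorithm with running time $O(n^6)+2^{O(k\log k)}n^2$ and a
Turing-kernel with fewer than $6k^2$ vertices, with or without
weights.  (The factor $2^{O(k\log k)}$ only reflects a more economical
brute force, which would apply to the earlier kernels too.)

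\vspace{2ex}

The algorithm and the kernel of~\cite{ttv} are also stated for
trigraphs.  In Section~\ref{sec:tri}, which is not needed for graphs,
we check that our proof covers this version.  We do not revisit the
other results of~\cite{ttv}, on odd holes, coloring and ordinary
kernels.

\section{Decomposition by homogeneous sets}
\label{sec:dec}

A \emph{horn} of a triangle $abc$ \emph{at} $a$ is a vertex outside
the triangle that is adjacent to $a$ and nonadjacent to $b$ and $c$.
Whenever we speak of several horns of a triangle, they are horns at
different vertices.  A graph is thus bull-free exactly when
\begin{center}
  \emph{any two horns of a triangle are adjacent.}
\end{center}

A vertex $z\notin\{a,b\}$ \emph{distinguishes} $a$ and $b$ if it is
adjacent to exactly one of them.  A set $M\subseteq V(G)$ is a
\emph{module} if no vertex outside $M$ distinguishes two vertices of
$M$, and a \emph{homogeneous set} if moreover $1<|M|<|V(G)|$.  A graph
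with no homogeneous set is \emph{prime}; this includes the graphs on
two vertices.  In a prime graph $G$, if a set $C$ with $1<|C|<|V(G)|$
induces a connected graph, then some vertex outside $C$ distinguishes
the ends of an edge of $G[C]$.  We write $N[v]=N(v)\cup\{v\}$.

To \emph{shrink} a weighted graph $G$, repeat the following until one
vertex remains.  Among the modules of the current graph with at least
two vertices, choose a smallest one $M$ (possibly the whole vertex
set).  The weighted graph $H$ induced on $M$ is called a \emph{piece}
of $G$.  Delete all vertices of $M$ but one, and give the survivor the
weight $\alpha_w(H)$.

\begin{lemma}
  \label{l:shrink}
  Let $G$ be a weighted graph on $n\geq 1$ vertices.  Each piece $H$
  is a prime induced subgraph of $G$ whose weights satisfy
  $\alpha_w(H)\leq\alpha_w(G)$.  There are fewer than $n$ pieces, with
  fewer than $2n$ vertices in total.  A maximum weight stable set of
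  $G$ can be found in time $O(n^5)$ plus the time needed to find one
  in each piece.
\end{lemma}

\Proof A module of $H$ is a module of the current graph, so $H$ is
prime by the choice of $M$.  If a stable set meets $M$, then its part
in $M$ can be replaced by any stable set of $H$.  Hence each step
preserves $\alpha_w$, and an optimal set is lifted back by replacing
the survivor, if it is used, by an optimal set of $H$.  The numbers
$|M|-1\geq 1$ add up to $n-1$, which gives the two counts.

The smallest module containing two given vertices $a,b$ is found in
time $O(n^2)$: start with $\{a,b\}$ and, for each vertex $y\neq a$
that enters the set, add all vertices distinguishing $a$ and $y$.  So
each step takes time $O(n^4)$.  \bbox

Call a vertex $x$ a \emph{root} of a graph $G$ if $G\sm x$ is prime,
$x$ has a neighbor, and $x$ is in no triangle.

\begin{lemma}
  \label{l:root}
  Let $v$ be a vertex of a prime bull-free weighted graph $P$, and let
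  $H$ be a piece of $P\sm N[v]$.  Then there is a bull-free graph
  $H^+$ with a root $x$ such that $H^+\sm x$ is isomorphic to $H$.
\end{lemma}

\Proof While $P\sm N[v]$ is being shrunk, each current vertex stands
for a \emph{bag} of original vertices: bags start as singletons, and
the survivor of $M$ receives the union of the bags of $M$.  By
induction, the adjacency between vertices of two different bags is
that of the corresponding current vertices.  Hence the union $U$ of
the bags of $H$ is a module of $P\sm N[v]$, and any choice of one
vertex from each of these bags induces a copy of $H$.

Since $P$ is prime and $v\notin U$, some $x\notin U$ distinguishes two
vertices of $U$, and necessarily $x\in N(v)$.  We may take these two
vertices in different bags (if they share a bag, compare them with a
vertex of another bag).  Identify $H$ with a copy that contains both,
and let $H^+=P[V(H)\cup\{x\}]$.  Then $x$ has a neighbor and a
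non-neighbor in $H$.

Suppose that $x$ is in a triangle of $H^+$.  Then the graph induced on
$N(x)\cap V(H)$ has a component $C$ with $1<|C|<|V(H)|$.  As $H$ is
prime, some $y\in V(H)\sm C$ distinguishes the ends of an edge $ss'$
of $C$.  Since $C$ is a component, $y$ is nonadjacent to $x$.  So $v$
and $y$ are nonadjacent horns of $xss'$, a contradiction.  \bbox

\section{Bounding $\chi$}
\label{sec:chi}

Throughout this section, $G$ is a bull-free graph with a root $x$.

Order $V(G)$ by lexicographic breadth-first search, as follows.  The
first vertex is $x$.  At each later step, every vertex not yet chosen
has a $0$--$1$ word, which records its adjacency to the chosen
vertices in the order they were chosen; choose next a vertex whose
word is lexicographically largest.  Write $a<b$ when $a$ is chosen
before $b$.  For every $z$, the words recording adjacency to the
vertices up to and including $z$ are lexicographically non-increasing
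along the vertices after $z$.  This gives two properties.

\begin{itemize}
\item[(L1)] If $a<b$ and some vertex before $a$ distinguishes $a$ and
  $b$, then the first such vertex is adjacent to $a$ and nonadjacent
  to $b$.
\item[(L2)] If $z<a<b<c$ and no vertex $h\leq z$ distinguishes $a$ and
  $c$, then no vertex $h\leq z$ distinguishes $a$ and $b$.
\end{itemize}

\begin{lemma}
  \label{l:ties}
  If $ab$ is an edge and $x<a<b$, then some vertex before $a$
  distinguishes $a$ and $b$.
\end{lemma}

\Proof Take a counterexample with $a$ earliest.  Let $S$ consist of
$a$ and the later vertices that no vertex before $a$ distinguishes
from $a$.  Let $C$ be the component of $G[S]$ containing $a$ and $b$.
As $x$ is in no triangle, it has no neighbor in $C$, and so
$C\neq V(G)\sm\{x\}$.  Since $G\sm x$ is prime, some $y\notin C$
distinguishes the ends of an edge $ss'$ of $C$.  We have $y>a$ by the
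definition of $S$, and $y\notin S$ because $C$ is a component.

So there is a first vertex $p<a$ that distinguishes $a$ and $y$.  By
(L1), $p$ is nonadjacent to $y$ and adjacent to $a$, hence to $s$ and
$s'$.  In particular $p\neq x$.  The edge $pa$ is not a
counterexample, so by (L1) some $g<p$ is adjacent to $p$ and
nonadjacent to $a$.  Then $g$ is nonadjacent to $s$ and $s'$, and also
to $y$ by the choice of $p$.  Thus $g$ and $y$ are nonadjacent horns
of $pss'$, a contradiction.  \bbox

For an edge $ab$ with $x<a<b$, let $f(a,b)$ be the first vertex that
distinguishes $a$ and $b$.  We use the following constantly:
\begin{quote}
  \emph{$f(a,b)$ comes before $a$, is adjacent to $a$ and is
    nonadjacent to $b$; every vertex before $f(a,b)$ has the same
    adjacency to $a$ and to $b$.}
\end{quote}
Since $x$ is in no triangle, $f$ is defined on all edges of triangles.

Now go through the vertices in order, and put each one into a set $X$
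unless it forms a triangle with two vertices already in $X$.  Then
$G[X]$ is triangle-free and $x\in X$.

\begin{lemma}
  \label{l:path}
  Let $v<s<t$.  If $s$ is adjacent to $v$ and $t$, and $v$ is
  nonadjacent to $t$, then $v\in X$.  In particular, all values of $f$
  are in $X$.
\end{lemma}

\Proof The second statement is the first one applied to $f(a,b)<a<b$.
Take a counterexample to the first with $v$ earliest.  Then $v\neq x$,
and all values of $f$ that come before $v$ are in $X$.  Set $r=f(v,s)$
and $r'=f(s,t)$.

\step{1}{We have $r<r'$, and so $r$ is nonadjacent to both $s$ and $t$.}
If $r'\leq r$, then $r'$ is adjacent to $v$, so $r'vs$ is a triangle.
The vertex $f(r',s)$ comes before $r$ and $r'$, so it is nonadjacent
to $v$, $s$ and $t$.  Then $f(r',s)$ and $t$ are nonadjacent horns of
$r'vs$, a contradiction.

\step{2}{Some $u\in X$ with $u<v$ is adjacent to both $r$ and $v$.}
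As $v\notin X$, it forms a triangle with two earlier vertices
$u_1,u_2\in X$.  If $r$ is adjacent to neither, then $r$ is a horn of
$u_1u_2v$ at $v$.  Since $G[X]$ is triangle-free, $f(u_1,v)$ and
$f(u_2,v)$ are horns at $u_1$ and $u_2$.  These three horns form a
triangle in $X$, a contradiction.

\medskip

Set $e=f(r,v)\in X$.  It is nonadjacent to $v,s,t$ because $e<r<r'$,
and nonadjacent to $u$ because $G[X]$ is triangle-free.  So $e$ is a
horn of $ruv$ at $r$.  It follows that $s$ is not a horn at $v$, and
$t$ is not a horn at $u$.  In other words, $u$ is adjacent to $s$ and
nonadjacent to $t$.

\step{3}{The vertex $q=f(u,v)\in X$ is adjacent to $e,t$ and
  nonadjacent to $r,s$.}
As $G[X]$ is triangle-free, $q$ is nonadjacent to $r$.  So $q$ is a
horn of $ruv$ at $u$, and is adjacent to $e$.  Suppose that $q$ is
adjacent to $s$.  If $q$ is adjacent to $t$, then $e$ and $v$ are
nonadjacent horns of $qst$; otherwise $e$ and $t$ are nonadjacent
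horns of $qus$.  Hence $q$ is nonadjacent to $s$.  Now $q$ and $t$ are
horns of $uvs$, so they are adjacent.

\medskip

By (3) and (L1), $q$ distinguishes $s$ and $t$ but is not the first
vertex to do so.  Therefore
\[ e<r<r'<q<u<v<s<t, \]
and in particular $r'\in X$.

\step{4}{The vertex $r'$ is adjacent to $e$.}
By (L2), it is enough to show that no vertex $h\leq e$ distinguishes
$r$ and $q$.  The first such $h$ would be adjacent to $r$ and
nonadjacent to $q$, so $h<e$ by~(3).  It would then be adjacent to
$v$, $s$ and $t$, making $r$ and $q$ nonadjacent horns of $hst$.

\medskip

If $r'$ is adjacent to $v$, then $e$ and $t$ are nonadjacent horns of
$r'vs$.  So $r'$ is nonadjacent to $v$, and also to $u$ since $r'<q$.
Thus $q$ and $r'$ are horns of $uvs$, and $eqr'$ is a triangle in $X$,
a contradiction.  \bbox

\begin{lemma}
  \label{l:clique}
  Every clique of $G\sm X$ has at most $5\alpha(G)+1$ vertices.
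\end{lemma}

\Proof Let $a_1<\dots<a_m$ be such a clique, with $m\geq 2$.  For
$i<m$, set $c_i=f(a_i,a_{i+1})$, which is in $X$ by
Lemma~\ref{l:path}.

\step{1}{The vertices $c_1,\dots,c_{m-1}$ are distinct.}
Suppose that $c_i=c_j=c$ with $i<j$.  Since $c$ is nonadjacent to
$a_{i+1}$ and adjacent to $a_j$, we have $j\geq i+2$, and
$p=f(a_{i+1},a_j)$ comes before $c$ by (L1).  So $p$ is adjacent to
$a_i,a_{i+1}$ and nonadjacent to $a_j,a_{j+1}$.  Then $p$ and $c$ are
horns of $a_{i+1}a_ja_{j+1}$, so they are adjacent.  The vertex
$f(p,a_i)$ comes before $p$, so it is nonadjacent to
$a_i,a_{i+1},a_j,a_{j+1}$.  It is nonadjacent to $c$ as $G[X]$ is
triangle-free.  Hence $f(p,a_i)$ and $a_{j+1}$ are nonadjacent horns
of $pca_i$, a contradiction.

\step{2}{There is a set of at most five vertices of $X$ in which every
  $c_i$ has a neighbor.}
Let $p=c_j$ be the earliest of the $c_i$.  It is adjacent to
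$a_1,\dots,a_j$ and nonadjacent to $a_{j+1},\dots,a_m$.  Consider some
$c_i\neq p$.  If $i<j$, then $g=f(p,a_1)$ is a horn of $pa_ia_{i+1}$
at $p$, so $c_i$ is adjacent to $p$ or $g$.  If $i>j$, then $p$ is a
horn of $a_1a_ia_{i+1}$ at $a_1$, so $c_i$ is adjacent to $a_1$ or
$p$.  The vertex $p$ itself is adjacent to $a_1$.

It remains to deal with the neighbors of $a_1$.  Since $a_1\notin X$,
there is a triangle $uu'a_1$ with $u,u'\in X$ and $u<u'<a_1$.  As
$G[X]$ is triangle-free, $h=f(u,a_1)$ is a horn of it at $u$.  So
every neighbor of $a_1$ is adjacent to $u$, $u'$ or $h$.  This
proves~(2), with the vertices $p,u,u',h$ and, if $j>1$, $g$.

\medskip

The neighbors in $X$ of a vertex of $X$ form a stable set.  So (1) and
(2) give $m-1\leq 5\alpha(G)$.  \bbox

\begin{theorem}
  \label{th:chi}
  A bull-free graph $G$ with a root satisfies
  $\chi(G)\leq 6\alpha(G)+2$.
\end{theorem}

\Proof The graph $G[X]$ has maximum degree at most $\alpha(G)$, so
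$\alpha(G)+1$ colors suffice for it.  By Lemma~\ref{l:path}, the
relation ``$a<b$ and $a$ is adjacent to $b$'' is transitive on
$V(G)\sm X$.  As usual for comparability graphs, color each vertex of
$G\sm X$ by the size of a largest clique of $G\sm X$ in which it comes
first.  This coloring is proper by transitivity, and uses at most
$5\alpha(G)+1$ colors by Lemma~\ref{l:clique}.  \bbox

\section{Computing $\alpha$ in bull-free graphs}
\label{sec:alpha}

Call an instance $(H,w,k)$ \emph{small} if $H$ is bull-free and its
weights are positive and add up to less than $6k^2$.  In particular,
$H$ then has fewer than $6k^2$ vertices.  An arithmetic operation on
weights counts as one step.

\begin{lemma}
  \label{l:reduce}
  For bull-free graphs, {\sc parameterized weighted independent set}
  can be solved in time $O(n^6)$ plus the time needed to solve at most
  $2n^2$ small instances with the same parameter.
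\end{lemma}

\Proof Delete the vertices of weight~$0$, and apply
Lemma~\ref{l:shrink} to $G$.  To solve a piece $P$ of $G$, use
\begin{equation}
  \label{eq:guess}
  \alpha_w(P)=\max_{v\in V(P)}\bigl(w(v)+\alpha_w(P\sm N[v])\bigr),
  \tag{$*$}
\end{equation}
and apply Lemma~\ref{l:shrink} to each $P\sm N[v]$ (the empty graph
has $\alpha_w=0$).  When a piece $H$ of $P\sm N[v]$ is met, solve it
if it is small, and otherwise stop and report that $\alpha_w(G)\geq
k$.  Also stop with this report whenever a vertex or a stable set of
weight at least $k$ is detected.

All graphs that are met are bull-free, have positive weights, and have
$\alpha_w$ at most $\alpha_w(G)$.  So we only need to check that $H$
is small whenever $\alpha_w(H)\leq k-1$.  In that case, the graph
$H^+$ of Lemma~\ref{l:root} has $\alpha(H^+)\leq\alpha(H)+1\leq k$.
By Theorem~\ref{th:chi}, $V(H)$ is the union of at most $6k+2$ stable
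sets, so its weight is at most $(6k+2)(k-1)<6k^2$.

There are fewer than $2n$ pairs $(P,v)$.  Each takes time $O(n^5)$ and
produces fewer than $n$ small instances.  \bbox

Note that the order and the coloring of Section~\ref{sec:chi} serve
only in the analysis.  The algorithm never computes them.

\begin{theorem}
  \label{th:fpt}
  The following specification is met by an algorithm.
  \begin{description}
  \item[Input:] A weighted bull-free graph $G$ on $n$ vertices and an
    integer $k\geq 1$.
  \item[Output:] The statement $\alpha_w(G)\geq k$ if it is true, and
    a maximum weight stable set of $G$ if not.
  \item[Running time:] $O(n^6)+2^{O(k\log k)}n^2$.
  \end{description}
\end{theorem}

\Proof In a small instance, a stable set of $k$ vertices has weight at
least $k$.  So the instance is solved by trying all sets of at most
$k$ vertices, which takes time $2^{O(k\log k)}$.  Apply
Lemma~\ref{l:reduce}.  \bbox

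\section{A quadratic Turing-kernel}
\label{sec:kernel}

\begin{theorem}
  \label{th:kernel}
  For bull-free graphs, {\sc parameterized weighted independent set}
  has a Turing-kernel with fewer than $6k^2$ vertices.  So does its
  unweighted version, with unweighted queries.
\end{theorem}

\Proof By Lemma~\ref{l:reduce}, it is enough to solve a small instance
$(H,w,k)$ with the oracle.  Binary search finds
$\min(\alpha_w(H),k)$.  If $\alpha_w(H)<k$, go through the vertices
and delete each one whose removal leaves $\alpha_w$ unchanged.  The
remaining vertices form an optimal stable set.  Every query is a small
instance with its parameter replaced by a number at most $k$.

In the unweighted version we may assume $k\leq n$.  In each query,
replace every vertex $u$ by $w(u)$ pairwise nonadjacent copies.  The
new graph has fewer than $6k^2$ vertices, and its $\alpha$ equals the
old $\alpha_w$.  It is bull-free, because no two vertices of the bull
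have the same neighborhood.  \bbox

\section{Trigraphs}
\label{sec:tri}

We use the setting of~\cite{ttv}.  A \emph{trigraph} assigns a value
$\theta(ab)\in\{-1,0,1\}$ to each pair of distinct vertices.  We call
$a,b$ \emph{adjacent} if $\theta(ab)\geq 0$ and \emph{nonadjacent} if
$\theta(ab)\leq 0$.  A pair with $\theta(ab)=0$ is both, and is called
\emph{switchable}.  Trigraphs are \emph{monogamous}, meaning that
their switchable pairs are disjoint.  Bulls, horns, cliques, stable
sets, neighborhoods and components are defined from adjacency and
nonadjacency as for graphs.  In a weighted trigraph, each switchable
pair also has an integer weight, with
$\max(w(a),w(b))\leq w(ab)\leq w(a)+w(b)$.  In the weight of a stable
set containing such a pair, $w(ab)$ replaces $w(a)+w(b)$.

\begin{theorem}
  Theorems~\ref{th:fpt} and~\ref{th:kernel} hold for bull-free
  monogamous trigraphs, with $11k^2$ in place of $6k^2$.
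\end{theorem}

\Proof The unweighted problem is the same as in the bull-free graph
whose edges are the pairs with $\theta=1$.  For the weighted problem,
read the proofs above with the following conventions.  A vertex $z$
distinguishes $a$ and $b$ when $\theta(za)\neq\theta(zb)$.  The words
of the search are over $\{-1,0,1\}$, so the vertex $z$ given by (L1)
has $\theta(za)>\theta(zb)$.  The unweighted parameters $\alpha$ and
$\chi$ refer to sets in which all pairs have $\theta=-1$; the weight
of such a set is the sum of its vertex weights.  Monogamy gives two
facts.
\begin{itemize}
\item[(M1)] If a third vertex $z$ does not distinguish $a$ and $b$,
  then $\theta(za)\neq 0$.
\item[(M2)] Horns at different vertices of a triangle are distinct.
  Hence, as there is no bull, they form a pair with $\theta=1$.
\end{itemize}
The only inferences that need attention are those that rely on no pair
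being both adjacent and nonadjacent.  Most of them merely say that two
vertices are distinct, which also follows from the order, from
membership in $X$, or from (M2).  We list the others, together with
the changes to the algorithm.

\medskip\noindent\emph{Lemmas~\ref{l:shrink} and~\ref{l:ties}.}  By
(M1), no switchable pair has exactly one end in a module with at least
two vertices.  Both proofs are unchanged.

\medskip\noindent\emph{Equation~\eqref{eq:guess} and
  Lemma~\ref{l:root}.}  Take the maximum of $w(Z)+\alpha_w(P\sm N[Z])$,
where $Z$ is a single vertex or a switchable pair and
$N[Z]=\bigcup_{v\in Z}N[v]$.  This at most doubles the number of
terms.  For a piece $H$ of $P\sm N[Z]$, the vertex $x$ is adjacent to
some $v\in Z$, and the proof applies unless $x$ is adjacent to all of
$H$.  In that case exactly one $y\in V(H)$ has $\theta(xy)=0$.  If
$H\sm y$ had a component with an edge, then $y$ would distinguish the
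ends of an edge $ss'$ of it, since $H$ is prime, and $v,y$ would be
nonadjacent horns of $xss'$.  So $\chi(H)\leq 2$, which is enough for
Lemma~\ref{l:reduce}.

\medskip\noindent\emph{Lemma~\ref{l:path}.}  Step~(1) already allows
$r=r'$.  In step~(2) we need $f(u_1,v)\neq u_2$, and symmetrically.
There $\theta(ru_1)=-1<\theta(rv)$, so $f(u_1,v)<r$; this is (L1) if
$r<u_1$, and is clear if $r>u_1$.  By (M1) applied to $v$ and $s$, the
vertices $f(u_1,v)$ and $v$ form a pair with $\theta=-1$, so
$f(u_1,v)\neq u_2$.  In the same way, $e<r$ gives $e\neq u$.  In
step~(3) we need $q\neq r$, and indeed otherwise $r$ and $t$ would be
nonadjacent horns of $uvs$.  Finally, $\theta(qt)=\theta(qe)=1$ by
(M2), which justifies $r'<q$, and $h\neq e$ in step~(4).

\medskip\noindent\emph{Lemma~\ref{l:clique} and Theorem~\ref{th:chi}.}
Now $c_i=c_{i+1}$ is possible.  But if $c_i=c_j=c$ with $j\geq i+2$,
then $\theta(ca_{i+1})<\theta(ca_j)$ by (M1), and step~(1) gives a
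contradiction as before.  So each vertex occurs at most twice among
the $c_i$.  Step~(2) is unchanged, with $j$ the least index such that
$c_j=p$.  We get $m-1\leq 10\alpha$, and so $\chi\leq 11\alpha+2$.

\medskip\noindent\emph{Sections~\ref{sec:alpha} and~\ref{sec:kernel}.}
A vertex $a$ of weight~$0$ may still be deleted, since $w(ab)=w(b)$ if
$ab$ is switchable.  The bound on the total vertex weight of $H$
becomes $(11k+2)(k-1)<11k^2$.  In the brute force, try all sets of at
most $2k$ vertices, since a stable set of $2k$ vertices has weight at
least~$k$.  \bbox

\end{document}
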